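# Seshadri constants, jet ampleness and the M-regularity index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$. We prove that $K_X+L$ is $k$-jet ample if $\varepsilon(L)>n+k$. This bound is optimal and replaces Demailly's bound $n(k+1)$. On a complex abelian variety of dimension $g$ it follows that the M-regularity index satisfies $\varepsilon(L)-g\le m(L)<\varepsilon(L)$. Hence the asymptotic M-regularity index equals the Seshadri constant, which answers a question of Pareschi and Popa. A second argument proves this last equality in every characteristic.

## 1. Introduction

Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\ge1$. Write
$$\varepsilon(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\operatorname{mult}_xC},\qquad \varepsilon(L)=\inf_{x\in X}\varepsilon(L,x)$$
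for its Seshadri constants. A *fat point scheme of weight $\ell$* is a subscheme $Z\subset X$ with ideal
$$\mathcal I_Z=\mathfrak m_{x_1}^{k_1}\cdots\mathfrak m_{x_r}^{k_r},\qquad x_i\text{ distinct},\quad k_i\ge1,\quad \sum k_i=\ell .$$
A line bundle $M$ *separates* $Z$ if $H^0(M)\to H^0(M|_Z)$ is onto. It is *$k$-jet ample* if it separates every fat point scheme of weight $k+1$. Let $a(M)$ be the largest such $k$, with $a(M)=-1$ if $M$ is not globally generated.

A coherent sheaf $\mathcal F$ on an abelian variety is *M-regular* if, for every $i>0$, the set $\{\alpha\in\operatorname{Pic}^0: H^i(\mathcal F\otimes\alpha)\neq0\}$ has codimension $>i$. It is *IT(0)* if all these sets are empty. The *M-regularity index* $m(L)$ is the largest $\ell\ge 0$ such that $L\otimes\mathcal I_Z$ is M-regular for all $Z$ of weight $\ell$. The index $p(L)$ is the largest $\ell$ such that $L\otimes\mathfrak m_x^\ell$ is M-regular. Put
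$$\rho(L)=\sup_q \frac{m(L^q)}{q},\qquad \rho'(L)=\sup_q \frac{p(L^q)}{q}.$$

### Previously known results

Pareschi and Popa [PP2, Theorem 3.4] proved that
$$\varepsilon(L)=\rho'(L)\ge\rho(L)\ge1$$
on every abelian variety. They asked whether $\varepsilon(L)=\rho(L)$ always holds ([PP2, Question 3.10], repeated as [PP3, Question 7.10]). The best results I know in this direction are the following.

* **Demailly's criterion** [Dem]. Over $\mathbb C$, the bundle $K_X+L$ separates $Z$ if $\sum_i (n+k_i-1)/\varepsilon(L,x_i)<1$. Thus $K_X+L$ is very ample if $\varepsilon(L)>2n$, and $k$-jet ample if $\varepsilon(L)>n(k+1)$. On an abelian variety of dimension $g$ this gives $\rho(L)\ge\varepsilon(L)/g$. On surfaces, Reider-type theorems give finer information; see [Lan].
* **Basepoint-freeness thresholds.** Let $\beta(L)$ be the threshold of Jiang and Pareschi. Caucci [Ca] showed that $L$ is $k$-jet ample if $\beta(L)<1/(k+1)$, and Ito [Ito, Theorem 1.6] refined this. These results give $\rho(L)\ge1/\beta(L)$. For a very general principal polarization, however, $\beta=1$ while $\varepsilon>g/(4\mathrm e)$ by [La1].
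* **One point.** For $Z$ of weight $\ell$ supported at a single point of a complex abelian variety, Alvarado [Al, Theorem 1.1] showed that the $\mathbb Q$-twisted sheaf $\mathcal I_Z\langle tL\rangle$ is IT(0) for $t>(g+\ell-1)/\varepsilon(L)$.

The recent work on Fujita's freeness conjecture [Han, OAI] concerns multiples of an ample line bundle rather than hypotheses on Seshadri constants. It is not used here.

### New results

In Demailly's criterion the cost $n-1$ is paid at every point of $Z$. We show that it need only be paid once.

**Theorem A.** *Let $X$ be a smooth complex projective variety of dimension $n$ and $L$ an ample line bundle. Let $Z$ be a fat point scheme of weight $\ell$ supported at $x_1,\dots,x_r$. If*
$$\varepsilon(L,x_i)>n+\ell-1\qquad(i=1,\dots,r),$$
*then $K_X+L$ separates $Z$. In particular, $K_X+L$ is $k$-jet ample if $\varepsilon(L)>n+k$, and very ample if $\varepsilon(L)>n+1$.*

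The bound is optimal for all $n$ and all $k_1,\dots,k_r$. Indeed, take $X=\mathbb P^n$, $L=\mathcal O(n+\ell-1)$ and the $x_i$ on a line. Then $K_X+L=\mathcal O(\ell-2)$ has only $\ell-1$ independent sections on the line, which meets $Z$ in length $\ell$.

**Theorem B.** *Let $L$ be an ample line bundle on a complex abelian variety of dimension $g$. Then*
$$\lceil\varepsilon(L)\rceil-g\ \le\ a(L)+1\ \le\ m(L)\ \le\ p(L)\ \le\ \lceil\varepsilon(L)\rceil-1 .$$
*In particular, $q\,\varepsilon(L)-g\le m(L^q)<q\,\varepsilon(L)$ for all $q\ge1$, and $\rho(L)=\varepsilon(L)$. Moreover, for every fat point scheme $Z$ of weight $\ell$ and every rational $t>(g+\ell-1)/\varepsilon(L)$, the sheaf $\mathcal I_Z\langle tL\rangle$ is IT(0).*

The new inequality in the chain is the first one. For $g=1$ the whole chain consists of equalities. In general an error term linear in $g$ cannot be avoided: a very general principal polarization $\Theta$ has $m(\Theta)=0$ and $\varepsilon(\Theta)>g/(4\mathrm e)$.

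Pareschi and Popa work over an arbitrary algebraically closed field. I do not know whether Theorem A holds in positive characteristic, but their question has a positive answer there too.

**Theorem C.** *Let $L$ be an ample line bundle on a smooth projective variety $X$ over an algebraically closed field of any characteristic. Then*
$$\lim_{q\to\infty}\frac{a(L^q)}{q}=\varepsilon(L).$$
*Over $\mathbb C$ one has $a(L^q)=q\,\varepsilon(L)+O(1)$. If $X$ is an abelian variety, in any characteristic, then*
$$\lim_{q\to\infty}\frac{m(L^q)}{q}=\rho(L)=\rho'(L)=\varepsilon(L).$$

### Method

To prove Theorem A we construct a $\mathbb Q$-divisor with large multiplicity at the $x_i$ that is klt on a punctured neighbourhood of these points. It may have curves in its support that are forced on it by the multiplicity conditions. If it were forced to be non-klt along a curve, then counting sections along that curve would show that the points impose more linear conditions than they can.

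The count uses valuations and convexity, as in the theory of Okounkov bodies [LM]. Its last step, an estimate for the volume of a simplex, is modelled on the inequality of de Fernex, Ein and Mustață [dFEM]. The proof of Theorem C uses the idea of Bigatti, Geramita and Migliore [BGM] that maximal growth of a Hilbert function forces a curve into a base locus.

## 2. Standard facts

Let $A$ be an ample $\mathbb Q$-divisor on $X$, and let $\pi:\widetilde X\to X$ be the blow-up of a point $z$, with exceptional divisor $E$. A linear system *generates $c$-jets* at $z$ if it surjects onto $\mathcal O_X/\mathfrak m_z^{c+1}$. The first two facts hold in any characteristic; see [La2, §5.1].

**(F1)** For rational $c>0$, one has $\varepsilon(A,z)>c$ if and only if $\pi^*A-cE$ is ample. The set of such $z$ is Zariski open, by openness of ampleness in families. For such $z$ and all sufficiently large and divisible $e$, the system $|eA|$ generates $ec$-jets at $z$. This follows from Serre vanishing for $e(\pi^*A-cE)-E$.

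**(F2)** If two linear systems generate $c$-jets and $c'$-jets at $z$, then their product generates $(c+c')$-jets at $z$. If an ample line bundle $M$ generates $c$-jets at $z$, then $\varepsilon(M,z)\ge c$.

Over $\mathbb C$ we use the following properties of multiplier ideals $\mathcal J$ [La2, Chapter 9].

**(F3)** If $\operatorname{mult}_xD\ge n+k-1$, then $\mathcal J(D)\subset\mathfrak m_x^k$.

**(F4)** Let $G$ be a general member of a linear system with base ideal $\mathfrak b$, and let $0\le c<1$. Then $\mathcal J(cG)=\mathcal J(\mathfrak b^c)$. For a fixed effective $\mathbb Q$-divisor $D$, one has $\mathcal J(D+cG)=\mathcal J(D)$ outside the base locus.

**(F5)** (Nadel vanishing.) If $M$ is a line bundle, $D\ge 0$ and $M-D$ is ample, then $H^i(X,\mathcal O(K_X+M)\otimes\mathcal J(D))=0$ for $i>0$.

**(F6)** (Semicontinuity [DK].) If $g_\zeta$ is a holomorphic family of holomorphic functions near $0\in\mathbb C^n$, then the log canonical threshold $\operatorname{lct}_0(g_\zeta)$ is lower semicontinuous in $\zeta$.

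## 3. The main construction

In this section and the next, the ground field is $\mathbb C$.

**Proposition 3.1.** *Let $A$ be an ample $\mathbb Q$-divisor on $X$. Let $S\subset X$ be a set of $r\geq1$ points with $\varepsilon(A,x)>1$ for all $x\in S$, and let $\tau>n+r-1$ be rational. Then there is an effective $\mathbb Q$-divisor $D_0\sim_{\mathbb Q}\tau A$ such that:*

1. *$\operatorname{mult}_xD_0\ge n$ for all $x\in S$;*
2. *$\mathcal J(D_0)$ is trivial on $U\setminus S$ for some Zariski open set $U\supset S$.*

If $n=1$, then $\deg\tau A>r$. We take $D_0$ to be the sum of the points of $S$ and a general effective $\mathbb Q$-divisor with small coefficients. Assume from now on that $n\ge2$.

For an integer $q\ge1$ and a rational $d\ge0$ with $dA$ integral, put
$$V(d,q)=H^0\big(X,\mathcal O(dA)\otimes\mathcal I_S^{\,nq}\big).$$
Let $\mathfrak b(d,q)\subset\mathcal O_X$ be its base ideal, which is zero if $V(d,q)=0$. Multiplication of sections gives
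$$\mathfrak b(d,q)\,\mathfrak b(d',q')\subset\mathfrak b(d+d',q+q').\tag{1}$$

**Lemma 3.2.** *Let $C\subset X$ be an irreducible curve meeting $S$. Then there is a $q$ such that $q\tau A$ is integral, $V(q\tau,q)\neq0$, and $\mathcal J\big(\mathfrak b(q\tau,q)^{1/q}\big)$ is trivial at some point of $C$.*

*Proof.* **Step 1: a section and a valuation.** By (F1) there is a smooth point $z$ of $C$ with $z\notin S$ and $\varepsilon(A,z)>1$. Let $\pi$ be the blow-up of $z$. Choose an integer $e\ge1$ such that $eA$ and $e(\pi^*A-E)$ are integral and very ample, and $|eA|$ generates $e$-jets at $z$. In the rest of this proof, $d$ denotes a multiple of $e$. By (F2), $|dA|$ generates $d$-jets at $z$.

Choose holomorphic coordinates $u,y_1,\dots,y_{n-1}$ centred at $z$ in which $C=\{y=0\}$, and trivialize $\mathcal O(eA)$ near $z$. Let $\mathcal O=\mathbb C\{u,y\}$, with maximal ideal $\mathfrak m$, and let $\mathfrak p=(y_1,\dots,y_{n-1})$.

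Let $s$ be a general element of
$$H^0(X,\mathcal O(eA)\otimes\mathfrak m_z^e)=H^0(\widetilde X,e(\pi^*A-E)).$$
As a section on $\widetilde X$, it vanishes neither at the points of $S$ nor at the point of $E$ given by the tangent line of $C$. The second condition says that $s\in\mathfrak m^e$ has a nonzero coefficient of $u^e$. Hence $\mathfrak m^e\subset(s)+\mathfrak p\,\mathfrak m^{e-1}$. By induction, $\mathfrak m^{e-1+N}\subset(s)+\mathfrak p^N\mathfrak m^{e-1}$ for all $N\ge1$. In particular,
$$\mathfrak m^{d}\subset(s)+\mathfrak p^{\,d-e+1}\qquad(d\ge e).\tag{2}$$

Order $\mathbb N^{n-1}$ first by $|\alpha|=\sum\alpha_j$ and then lexicographically, and denote this order by $\prec$. For $0\ne f=\sum_\alpha f_\alpha(u)y^\alpha\in\mathcal O$, let $\nu(f)$ be the smallest $\alpha$ with $f_\alpha\not\equiv0$. Then $\nu(fg)=\nu(f)+\nu(g)$. Put
$$\Gamma(d,q)=\{\nu(f):0\neq f\in\mathfrak b(d,q)\mathcal O\}.$$
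By (1),
$$\Gamma(d,q)+\Gamma(d',q')\subset\Gamma(d+d',q+q').\tag{3}$$

**Step 2: counting conditions.** We claim that for every $q\ge1$,
$$e\cdot\#\big\{(d,\alpha)\in e\mathbb Z_{>0}\times\mathbb N^{n-1}:\ |\alpha|\le d-e,\ \alpha\notin\Gamma(d,q)\big\}\ \le\ r\binom{nq+n-1}{n}.\tag{4}$$

Fix $q$ and put $Q_d=H^0(X,dA)/V(d,q)$. The right side of (4) is the colength of $\mathcal I_S^{\,nq}$, so it bounds $\dim Q_d$ for every $d$. Since $s$ vanishes at no point of $S$, multiplication by $s$ is an injection $Q_{d-e}\to Q_d$.

Consider the $\mathcal O$-module
$$M_d=\mathcal O\big/\big(\mathfrak b(d,q)\mathcal O+\mathfrak p^{\,d-e+1}\big).$$
By (2) and the generation of $d$-jets, the map $H^0(X,dA)\to M_d/sM_d$ is onto. It kills both $V(d,q)$ and $s\cdot H^0(X,(d-e)A)$. Therefore
$$\dim Q_d-\dim Q_{d-e}\ \ge\ \dim M_d/sM_d.\tag{5}$$

The ideals $F_\alpha=\{f:\nu(f)\succeq\alpha\}\cup\{0\}$ induce a finite filtration of $M_d$. Its graded pieces are indexed by the $\alpha$ with $|\alpha|\le d-e$. The piece of index $\alpha$ is the quotient of $\mathcal O/\mathfrak p=\mathbb C\{u\}$ by the ideal
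$$\{f_\alpha: f\in F_\alpha\cap\mathfrak b(d,q)\mathcal O\}.$$
So this piece is $\mathbb C\{u\}$ if $\alpha\notin\Gamma(d,q)$, and it has finite length otherwise.

The index $\dim\operatorname{coker}(s)-\dim\ker(s)$ of multiplication by $s$ is additive in short exact sequences. It equals $e$ on $\mathbb C\{u\}$ and $0$ on modules of finite length. Hence
$$\dim M_d/sM_d\ \ge\ e\cdot\#\{\alpha:|\alpha|\le d-e,\ \alpha\notin\Gamma(d,q)\}.$$
Summing (5) over $d=e,2e,\dots$ proves (4).

**Step 3: convexity.** Let
$$G=\{(d/q,\alpha/q):\ q\ge1,\ d\in e\mathbb Z_{>0},\ \alpha\in\Gamma(d,q)\}\subset\mathbb R\times\mathbb R^{n-1}.$$
This set is nonempty because $A$ is ample. By (3) it is closed under rational convex combinations, so its closure is convex. We claim that $G$ meets the open convex set
$$\Omega=\{(t,\xi):\ t<\tau,\ \xi_1<1,\dots,\xi_{n-1}<1\}.$$

Suppose that it does not. Then there is a nonzero linear form $\phi=\sigma t+\sum w_j\xi_j$ with $\sup_\Omega\phi\le\inf_G\phi$. Since $\phi$ is bounded above on $\Omega$, all of $\sigma,w_1,\dots,w_{n-1}$ are nonnegative. Thus
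$$c:=\sup_\Omega\phi=\sigma\tau+\sum w_j>0 .$$
The open set
$$T=\Big\{(t,\xi):\ \xi_j>0\text{ for all }j,\ \ \sum\xi_j<t,\ \ \phi(t,\xi)<c\Big\}$$
is disjoint from $G$.

Let $T'\subset T$ be a finite union of compact boxes. For $q\gg0$, every $(d,\alpha)\in e\mathbb Z\times\mathbb Z^{n-1}$ with $(d/q,\alpha/q)\in T'$ is counted in (4). The number of these pairs is $q^n\operatorname{vol}(T')/e+o(q^n)$. Letting $q\to\infty$ in (4), and then exhausting $T$ by such sets $T'$, we get
$$n!\operatorname{vol}(T)\le r\,n^n.\tag{6}$$

If $\sigma=0$, then $T$ has infinite volume, contradicting (6). So $\sigma>0$. Put $\xi_0=t-\sum_{j\ge1}\xi_j$. In the coordinates $\xi_0,\dots,\xi_{n-1}$, the set $T$ is the simplex
$$\xi_0,\dots,\xi_{n-1}>0,\qquad\sigma\xi_0+\sum_{j=1}^{n-1}(\sigma+w_j)\xi_j<c .$$
Now write $c$ as a sum of $n$ positive numbers:
$$c=\sigma(\tau-n+1)+\sum_{j=1}^{n-1}(\sigma+w_j).$$
The inequality of arithmetic and geometric means gives
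$$n!\operatorname{vol}(T)=\frac{c^n}{\sigma\prod_j(\sigma+w_j)}\ \ge\ n^n(\tau-n+1)\ >\ r\,n^n .$$
This contradicts (6) and proves the claim.

**Step 4: the threshold along $C$.** By Step 3 there are $d$, $q$ and $\alpha\in\Gamma(d,q)$ with $d<q\tau$ and $\alpha_j<q$ for all $j$. By (3) we may replace $(d,q,\alpha)$ by a multiple and assume that $q\tau\in e\mathbb Z$. Since $(q\tau-d)A$ is globally generated, $\mathfrak b(d,q)\subset\mathfrak b(q\tau,q)$. Hence there is a nonzero $f\in\mathfrak b(q\tau,q)\mathcal O$ with $\nu(f)=\alpha$.

Choose a small polydisc around $z$ on which $f$ is a holomorphic combination of elements of $V(q\tau,q)$. In it choose a point $z'=(u_0,0)\in C$ with $f_\alpha(u_0)\neq0$.

There are positive integers $\omega_1,\dots,\omega_{n-1}$ such that $\omega\cdot\beta>\omega\cdot\alpha$ for every $\beta\succ\alpha$. For instance, take $\omega_j=1+\delta^j$ with $\delta>0$ small and rational, and clear denominators. The functions
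$$g_\zeta(u,y)=\zeta^{-\omega\cdot\alpha}f\big(u_0+\zeta u,\ \zeta^{\omega_1}y_1,\dots,\zeta^{\omega_{n-1}}y_{n-1}\big)$$
then extend to a holomorphic family across $\zeta=0$, with $g_0=f_\alpha(u_0)y^\alpha$. We have $\operatorname{lct}_0(g_0)=1/\max_j\alpha_j>1/q$, with the value $+\infty$ if $\alpha=0$.

For $\zeta\ne0$, we have $\operatorname{lct}_0(g_\zeta)=\operatorname{lct}_{z'}(f)$. By (F6), $\operatorname{lct}_{z'}(f)>1/q$. Since $f$ lies in the ideal generated by $\mathfrak b(q\tau,q)$ near $z'$, the ideal $\mathcal J(\mathfrak b(q\tau,q)^{1/q})$ is trivial at $z'$. ∎

*Proof of Proposition 3.1.* Consider those $q$ for which $q\tau A$ is integral and $V(q\tau,q)\ne0$. They exist by Lemma 3.2. For such $q$ put $\mathcal J_q=\mathcal J(\mathfrak b(q\tau,q)^{1/q})$. By (1), $\mathcal J_q\subset\mathcal J_{kq}$ for all $k\ge1$. By the noetherian property there is a $q\ge2$ such that $\mathcal J_q$ contains all the other ideals of this family.

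By Lemma 3.2, the zero locus of $\mathcal J_q$ contains no irreducible curve meeting $S$. So none of its positive-dimensional components meets $S$, and $\mathcal J_q$ is trivial on $U\setminus S$ for some open $U\supset S$.

Let $B$ be the divisor of a general element of $V(q\tau,q)$, and put $D_0=B/q$. Then $\operatorname{mult}_xD_0\ge n$ for $x\in S$, and $\mathcal J(D_0)=\mathcal J_q$ by (F4). ∎

## 4. Proofs of Theorems A and B

**Proposition 4.1.** *Let $L$ be ample and let $Z$ be a fat point scheme of weight $\ell$ with support $S=\{x_1,\dots,x_r\}$. Suppose that $t\,\varepsilon(L,x_i)>n+\ell-1$ for all $i$. Then there are a rational $t'<t$ and an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}t'L$ such that $\mathcal J(D)\subset\mathcal I_Z$ and every $x_i$ is an isolated point of the zero locus of $\mathcal J(D)$.*

*Proof.* Choose a positive rational $\theta<\min_i\varepsilon(L,x_i)$ with $t\theta>n+\ell-1$, and put $A=L/\theta$. Choose a rational $\tau$ with
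$$n+r-1<\tau<t\theta-(\ell-r).$$
Let $D_0\sim_{\mathbb Q}\tau A$ be given by Proposition 3.1.

By (F1), for large and divisible $q>\ell$, the system $|\mathcal O(qA)\otimes\mathfrak m_{x_i}^q|$ has no base point other than $x_i$. Let $G_i$ be a general member, and put
$$D=D_0+\sum_{i=1}^r\frac{k_i-1}{q}\,G_i .$$
Then $D\sim_{\mathbb Q}t'L$ with $t'=(\tau+\ell-r)/\theta<t$. By (F4), $\mathcal J(D)=\mathcal J(D_0)$ on $X\setminus S$. Finally $\operatorname{mult}_{x_i}D\ge n+k_i-1$, so $\mathcal J(D)\subset\mathcal I_Z$ by (F3). ∎

**Proof of Theorem A.** Apply Proposition 4.1 with $t=1$, and let $W$ be the subscheme defined by $\mathcal J(D)$. Since $L-D$ is ample, (F5) shows that
$$H^0(X,K_X+L)\longrightarrow H^0(W,(K_X+L)|_W)$$
is onto. The part of $W$ supported on $S$ is finite, is open and closed in $W$, and contains $Z$. Hence $K_X+L$ separates $Z$. ∎

The next lemma is essentially contained in [PP2] and [Deb]. We include its short proof.

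**Lemma 4.2.** *Let $L$ be an ample line bundle on an abelian variety over any algebraically closed field. Then*
$$a(L)+1\le m(L)\le p(L)\le\varepsilon(L).$$
*Over $\mathbb C$ the last inequality is strict.*

*Proof.* Suppose that $L$ is $k$-jet ample. Every $L\otimes\alpha$ with $\alpha\in\operatorname{Pic}^0$ is a translate of $L$, so it is also $k$-jet ample, and it has no higher cohomology. Hence $L\otimes\mathcal I_Z$ is IT(0) for every $Z$ of weight $k+1$. This proves the first inequality. The second is immediate from the definitions.

Suppose that $L\otimes\mathfrak m_x^\ell$ is M-regular, with $\ell\geq1$. By [PP1, Proposition 2.13], it is a quotient of a direct sum of numerically trivial line bundles. On the blow-up of $x$, the line bundle $\pi^*L-\ell E$ is then also such a quotient. So it is nef, and $\ell\le\varepsilon(L)$.

Over $\mathbb C$, M-regular sheaves are ample [Deb, Corollary 3.2]. The blow-up of $x$ is a closed subscheme of $\mathbb P(L\otimes\mathfrak m_x^\ell)$, and $\mathcal O(1)$ restricts on it to $\pi^*L-\ell E$. So this line bundle is ample, and $\ell<\varepsilon(L)$. ∎

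**Proof of Theorem B.** Put $\ell=\lceil\varepsilon(L)\rceil-g$, so that $\varepsilon(L)>g+\ell-1$. If $\ell\ge1$, then Theorem A with $K_X=0$ gives $a(L)+1\ge\ell$. If $\ell\le0$, this inequality is trivial. The rest of the chain is Lemma 4.2. Applying the chain to $L^q$ gives $q\varepsilon(L)-g\le m(L^q)<q\varepsilon(L)$, and hence $\rho(L)=\varepsilon(L)$.

For the last assertion, write $t=c/b$ with positive integers $b,c$, and let $\mu$ be multiplication by $b$. By definition, $\mathcal I_Z\langle tL\rangle$ is IT(0) if $\mu^*\mathcal I_Z\otimes L^{bc}$ is IT(0).

Take $D$ as in Proposition 4.1. Since $\mu$ is étale, $\mathcal J(\mu^*D)=\mu^*\mathcal J(D)$. This ideal is contained in $\mu^*\mathcal I_Z$ and has isolated zeros at the points of $\mu^{-1}(S)$. Also,
$$bc\,L-\mu^*D\equiv b^2(t-t')L$$
is ample. As in the proof of Theorem A, every $L^{bc}\otimes\alpha$ with $\alpha\in\operatorname{Pic}^0$ separates $\mu^{-1}(Z)$. These line bundles have no higher cohomology, so the assertion follows. ∎

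## 5. Arbitrary characteristic

In this section the ground field $\mathbb K$ is algebraically closed of any characteristic. Until the proof of Theorem C, assume that $X\subset\mathbb P^N$ and $L=\mathcal O_X(1)$. Write $\varepsilon=\varepsilon(L)$, which is at least $1$. Let $R=\mathbb K[T_0,\dots,T_N]$, and fix an integer $c_X\ge1$ such that the homogeneous ideal $I_X$ is generated in degrees $\le c_X$.

For a nonempty finite subscheme $Z\subset\mathbb P^N$, let $h_Z$ be its Hilbert function, and let $\operatorname{reg}Z$ be the Castelnuovo–Mumford regularity of its ideal sheaf. Thus $h_Z(j)=\operatorname{length}Z$ if and only if $j\ge\operatorname{reg}Z-1$. Recall that $\operatorname{reg}Z\le\operatorname{length}Z$.

We use the following special cases of two classical theorems [BH, §§4.2–4.3]. Let $J$ be a homogeneous ideal in a polynomial ring $P$, and suppose that $d=\dim(P/J)_j\le j$, where $j\geq 1$.

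* **Macaulay.** We have $\dim(P/J)_{j+1}\le d$.
* **Gotzmann.** If equality holds and $J$ is generated in degrees $\le j$, then $\dim(P/J)_t=d$ for all $t\ge j$.

**Lemma 5.1.** *Let $Z\subset X$ be a fat point scheme of weight $\ell$, and put $\delta(j)=h_Z(j)-h_Z(j-1)$. Suppose that $j\ge c_X$ and $\delta(j)=\delta(j+1)=d$, with $0<d\le j$. Then $j\le\ell/\varepsilon+d$.*

*Proof.* We may assume that $T_0$ vanishes at no point of $Z$. Then $\delta$ is the Hilbert function of $R/(I_Z,T_0)$. Let $J\subset R$ be generated by the elements of $I_Z$ of degree $\le j$, so that $I_X\subset J\subset I_Z$. Let $\bar J$ be the image of $J$ in $\bar R=R/(T_0)$.

*The ideal $\bar J$ is $j$-regular.* We have $\dim(\bar R/\bar J)_j=d$ and $\dim(\bar R/\bar J)_{j+1}\ge\delta(j+1)=d$. By Macaulay and Gotzmann, $\dim(\bar R/\bar J)_t=d$ for all $t\ge j$. So the saturation of $\bar J$ defines a finite scheme of length $d$. This saturation is $d$-regular, and its quotient ring has dimension $d$ in each degree $\ge d-1$. It therefore agrees with $\bar J$ in degrees $\ge j$. Since $d\le j$, the ideal $\bar J$ is $j$-regular.

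*The form $T_0$ is a nonzerodivisor on $R/J$.* Choose homogeneous generators $g_i$ of $J$ of degree $\le j$. By $j$-regularity, the syzygies among their images $\bar g_i$ are generated in degrees $\le j+1$. Lifting a generating syzygy to $R$ gives a relation $\sum c_ig_i=T_0f'$ with $\deg f'\le j$. Here $f'\in I_Z$, because $T_0$ is a nonzerodivisor modulo $I_Z$. Hence $f'\in J$.

Now let $T_0f=\sum a_ig_i$ be any element of $J\cap(T_0)$. Modulo $T_0$, the vector $(a_i)$ is a combination of the generating syzygies. It follows that $T_0f\in T_0J$, so $f\in J$.

*A curve.* Consequently $J$ is saturated and $j$-regular. It defines a one-dimensional scheme $Y'$ of degree $d$ with $Z\subset Y'\subset X$, and
$$\chi(\mathcal O_{Y'}(j))=\dim(R/J)_j=h_Z(j)\le\operatorname{length}Z .$$
Let $\mathcal T\subset\mathcal O_{Y'}$ be the largest subsheaf of finite length, and put $\mathcal O_Y=\mathcal O_{Y'}/\mathcal T$. Then $Y$ is a Cohen–Macaulay curve of degree $d$. We have
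$$\chi(\mathcal O_{Y'}(j))=\operatorname{length}\mathcal T+\chi(\mathcal O_Y(j)),\qquad \operatorname{length}Z\le\operatorname{length}\mathcal T+\operatorname{length}(Z\cap Y).$$
Therefore
$$\chi(\mathcal O_Y(j))\le\operatorname{length}(Z\cap Y).\tag{7}$$

We bound the two sides of (7). A general hyperplane section of $Y$ has length $d$, so it is $d$-regular. Hence $H^2(\mathbb P^N,\mathcal I_Y(t-1))\to H^2(\mathbb P^N,\mathcal I_Y(t))$ is injective for $t\ge d-1$. By Serre vanishing these groups are zero, so $H^1(\mathcal O_Y(d))=0$. Thus
$$\chi(\mathcal O_Y(j))=\chi(\mathcal O_Y(d))+d(j-d)\ge d(j-d).$$

For the right side, let $\sum n_CC$ be the cycle of $Y$. At any point $x\in Y$, the multiplicity of $Y$ is
$$\operatorname{mult}_xY=\sum n_C\operatorname{mult}_xC\le\sum n_C\frac{L\cdot C}{\varepsilon}=\frac d\varepsilon .$$
Since $\mathcal O_{Y,x}$ is Cohen–Macaulay of dimension one, a general $w\in\mathfrak m_x$ is a nonzerodivisor with $\operatorname{length}\mathcal O_{Y,x}/(w)=\operatorname{mult}_xY$. Hence
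$$\operatorname{length}\mathcal O_{Y,x}/\mathfrak m_x^k\le\operatorname{length}\mathcal O_{Y,x}/(w^k)\le kd/\varepsilon .$$
Summing over the points of $Z$ gives $\operatorname{length}(Z\cap Y)\le\ell d/\varepsilon$. So (7) yields $d(j-d)\le\ell d/\varepsilon$, as required. ∎

**Lemma 5.2.**

(a) *If $Z\subset X$ is a fat point scheme of weight $\ell$ and length $\lambda$, then $\operatorname{reg}Z\le\ell/\varepsilon+c_X+3\lceil\sqrt\lambda\,\rceil$.*

(b) *For every $\eta>0$ there is a $K$ with the following property. For all $k\ge K$ and all $x\in X$, the subscheme of $X$ defined by $\mathfrak m_x^k$ has regularity at most $(1+\eta)k/\varepsilon$.*

(c) *If $Z,Z'\subset\mathbb P^N$ are finite and disjoint, then $\operatorname{reg}(Z\cup Z')\le\operatorname{reg}Z+\operatorname{reg}Z'$.*

*Proof.* (a) Put $j_0=\lfloor\ell/\varepsilon\rfloor+c_X$ and $v=\lceil\sqrt\lambda\,\rceil$. Since $\sum_j\delta(j)=\lambda\le v^2$, there is a $j_1$ with $j_0+v\le j_1<j_0+2v$ and $\delta(j_1)\le v$. By Macaulay's theorem, $\delta$ is nonincreasing from $j_1$ on. For $j\ge j_1$ we have $j>\ell/\varepsilon+v\geq\ell/\varepsilon+\delta(j)$. By Lemma 5.1, $\delta$ then decreases strictly until it reaches zero. So $\delta(j)=0$ for $j\ge j_0+3v$, and $\operatorname{reg}Z\le j_0+3v$.

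(b) By (F1), for each $x$ there are positive integers $b,c$ with $b/c<(1+\eta/2)/\varepsilon$ such that $L^b$ generates $c$-jets at $x$. We may take $b$ so large that $R_b\to H^0(L^b)$ is onto. Generation of $c$-jets is an open condition on $x$, so finitely many pairs $(b,c)$ suffice for all of $X$. By (F2), the forms of degree $b\lceil k/c\rceil$ generate $k$-jets at $x$. So the regularity is at most $b\lceil k/c\rceil+1$. This is at most $(1+\eta)k/\varepsilon$ for large $k$, uniformly over the finitely many pairs.

(c) Put $b=\operatorname{reg}Z$ and $b'=\operatorname{reg}Z'$. Since $\mathcal I_{Z'}(b')$ is globally generated, some form of degree $b'$ vanishes on $Z'$ and at no point of $Z$. Its products with forms of degree $b-1$ vanish on $Z'$ and take arbitrary values on $Z$. By symmetry, the forms of degree $b+b'-1$ separate $Z\cup Z'$. ∎

**Proof of Theorem C.** By (F2), $a(L^q)\le q\,\varepsilon(L)$ for all $q$. It remains to bound $a(L^q)$ from below.

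Assume first that $L$ is very ample. Fix $\eta>0$ and take $K$ from Lemma 5.2(b). Let $Z$ be a fat point scheme of weight $\ell$. The part of $Z$ with multiplicities $k_i<K$ has length at most $K^{n-1}\ell$, because $\mathfrak m_x^k$ has colength at most $k^n$. Apply Lemma 5.2(a) to this part, apply (b) to each remaining point, and combine the results by (c). This gives
$$\operatorname{reg}Z\le(1+\eta)\frac{\ell}{\varepsilon}+c_X+3\big\lceil\sqrt{K^{n-1}\ell}\,\big\rceil .$$
For large $\ell$, the right side is at most $(1+2\eta)\ell/\varepsilon$, independently of $Z$. So $L^q$ is $(\ell-1)$-jet ample whenever $\ell$ is large and $q\ge(1+2\eta)\ell/\varepsilon$. Letting $\eta\to0$ gives $\liminf_q a(L^q)/q\ge\varepsilon$.

For arbitrary ample $L$, apply this to a very ample power of $L$. All large powers of $L$ are globally generated, and $a(M\otimes M')\ge a(M)$ when $M'$ is globally generated. Hence $\lim_q a(L^q)/q=\varepsilon(L)$.

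Over $\mathbb C$, choose $q_0$ with $q_0L-K_X$ nef. For $q>q_0$ the divisor $qL-K_X$ is ample, with Seshadri constant at least $(q-q_0)\varepsilon(L)$. Theorem A then gives
$$a(L^q)\ge(q-q_0)\varepsilon(L)-n-1,$$
so $a(L^q)=q\,\varepsilon(L)+O(1)$.

Finally, on an abelian variety Lemma 4.2 gives
$$a(L^q)+1\le m(L^q)\le p(L^q)\le q\,\varepsilon(L).$$
Dividing by $q$ and letting $q\to\infty$ proves the last assertion. ∎
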